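# A universal pair of holomorphic discs in the four-ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two disjoint holomorphic discs in the unit ball of $\mathbb C^2$ such that every four-dimensional Weinstein domain is, up to deformation, a holomorphic cover of the ball branched along them. This answers a question of Casals and Etnyre, and two discs is the minimum possible. The boundary of the same pair of discs is a universal transverse link.

## 1. Introduction

### Previous results

Thurston found a link in $S^3$ along which every closed oriented 3-manifold is a branched cover, and Hilden, Lozano and Montesinos [HLM] found such a knot. Casals and Etnyre [CE] proved the contact analogue with a four-component transverse link. Rodríguez-Viorato [RV] then obtained a universal transverse knot. For dimension four, Casals and Etnyre asked [CE, question (d)]:

> Is there a symplectic surface $S$ in the standard 4-ball such that every Weinstein 4-manifold is a branched cover of the ball along $S$?

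The closest known results are these.

* Loi and Piergallini [LP] showed that every compact Stein surface is diffeomorphic to a cover of the ball branched along a positive braided surface. That surface depends on the manifold.
* Piergallini and Zuddas [PZ] found one ribbon surface that serves for all oriented four-dimensional 2-handlebodies. Their theorem is purely smooth: it gives neither a symplectic branch surface nor control of Stein structures.

Weinstein structures on branched covers are also studied in [ACRZ]. To my knowledge the question has remained open, even if the covers are only required to have the right diffeomorphism type.

### Results

Let $\mathbb B\subset\mathbb C^2$ be the closed unit ball. All 3- and 4-manifolds considered are connected. A *cover branched along* a properly embedded surface $S\subset\mathbb B$ is a map $f:W\to\mathbb B$ that is a finite covering off $S$ and has the form $(u,v)\mapsto(u,v^r)$ near each point of $f^{-1}(S)$. Here $r\ge1$ is the *ramification index*.

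Suppose $S$ is a complex curve transverse to $S^3$. Then $f$ extends to a finite holomorphic map from a Stein manifold onto a slightly larger open ball. Choose a strictly plurisubharmonic function $\psi$ on that manifold. For small $\varepsilon>0$,
$$\{|f|^2+\varepsilon\psi\le1\}\tag{1}$$
is a Stein domain and a small perturbation of $W$. Its deformation class is independent of $\psi$ and $\varepsilon$, and its symplectic form is the usual small exact perturbation of $f^*\omega_{\rm std}$. We always give the cover this Weinstein structure.

**Theorem A.** *There is a polynomial $Q\in\mathbb C[z,w]$ such that*
$$S=\{w\,Q(z,w)=0\}\cap\mathbb B$$
*consists of two disjoint nonsingular discs transverse to $S^3$, with the following properties.*

1. *Every four-dimensional Weinstein domain is Weinstein deformation equivalent to a holomorphic cover of $\mathbb B$ branched along $S$.*
2. *Every closed cooriented contact 3-manifold is a contact branched cover of $(S^3,\xi_{\rm std})$ along $\partial S$.*

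*There is a fixed integer $d$ such that all these covers have ramification index $d$ over $\{w=0\}$ and indices at most $2$ over the other disc.*

**Theorem B.**

1. *There are three disjoint holomorphic discs in $\mathbb B$ for which (1) and (2) of Theorem A hold with all ramification indices at most $2$.*
2. *There is a ribbon surface consisting of two discs along which every compact oriented four-dimensional 2-handlebody is a smooth branched cover of $\mathbb B$.*

**These numbers of discs are optimal.** A symplectic or ribbon surface in $\mathbb B$ has no closed components. If a cover has degree $n$, and a point of the component $S_i$ has $n_i$ preimages, then
$$\chi(W)=n-\sum_i(n-n_i)\chi(S_i).$$
If at most one $S_i$ is a disc, then $\chi(W)\ge1$, which excludes the Stein domain $S^1\times B^3$. If at most two are discs and all indices are at most $2$, then $n_i\ge n/2$ and $\chi(W)\ge0$. This excludes the boundary sum of two copies of $S^1\times B^3$.

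The uniform control of the indices gives a Stein counterpart of the universal groups of [HLMW].

**Corollary C.** *There is a branched cover $Z$ of $\mathbb B$, itself a Stein domain in the sense of (1), such that every four-dimensional Weinstein domain is deformation equivalent to the quotient of a finite unbranched cover of $Z$ by a finite group of biholomorphisms.*

### Outline

Section 3 shows that every Weinstein 4-manifold has a Lefschetz fibration of *uniformly bounded local complexity*. Its vanishing cycles therefore fall into finitely many local types, independent of the manifold. Section 4 maps the fibre to a disc so that all vanishing cycles of one type lie over one fixed arc. These finitely many arcs describe a universal positive braided surface. Section 5 reduces that surface to two discs, and Section 6 makes everything holomorphic. We do not compute $Q$ or $d$.

## 2. Preliminaries

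### 2.1 Words

A *word* $(F;c_1^{\epsilon_1},\dots,c_m^{\epsilon_m})$ consists of a compact connected oriented surface $F$ with nonempty boundary, isotopy classes of homologically nontrivial simple closed curves $c_i$, and signs $\epsilon_i=\pm1$. It is *positive* if all signs are $+1$. Its *monodromy* is $T_{c_m}^{\epsilon_m}\circ\dots\circ T_{c_1}^{\epsilon_1}$, where $T_c$ is the right-handed Dehn twist.

*Equivalence* of words, written $\sim$, is generated by:

* orientation-preserving diffeomorphisms and cyclic permutations;
* Hurwitz moves $(a^\epsilon,b^\delta)\to(b^\delta,(T_b^\delta a)^\epsilon)$ on adjacent letters;
* stabilization: attach a 1-handle to $F$ and append a positive letter crossing its cocore once.

In particular, adjacent disjoint curves may be interchanged. Equivalence preserves positivity. We use four known facts.

**(F1)** A positive word determines a Weinstein domain up to deformation, the total space of its Lefschetz fibration. Equivalent words give deformation equivalent domains, and every four-dimensional Weinstein domain arises [GP, Theorem 1.10 and §1.2].

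In [GP] the vanishing cycles are exact Lagrangians. On a surface only their isotopy classes matter. Indeed, Liouville forms make up a convex set, and a homologically nontrivial curve has an exact representative in the completion, unique up to exact isotopy. See also [LVW, Theorem 1.24].

**(F2)** Let $Y=\{|\pi|\le1,\ \phi\le0\}$ be a compact region in a complex surface, where $\pi$ is holomorphic and $\phi$ is strictly plurisubharmonic with regular value $0$. Suppose $\pi|_Y$ is a Lefschetz fibration over the unit disc with distinct critical values. Put
$$\Phi=-\log(1-|\pi|^2)-\log(-\phi).$$
If $M$ exceeds all critical values of $\Phi$, then the Stein domain $\{\Phi\le M\}$ is deformation equivalent to the Weinstein domain of the word of vanishing cycles [GP, Definition 1.4 and Proposition 6.2].

**(F3)** The surface and monodromy of a word form an open book, and so determine a contact manifold. It depends only on the equivalence class of the word, and every closed contact 3-manifold arises [Gi].

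**(F4)** A word determines a smooth 4-manifold, the total space of its achiral Lefschetz fibration. It depends only on the equivalence class, and every oriented 2-handlebody arises (Harer; see [APZ]).

### 2.2 Coloured graphs

Let $D$ be a disc with base point $*\in\partial D$. Choose interior points $x_1,\dots,x_N$ and embedded paths $\gamma_i$ from $*$ to $x_i$. The paths meet only at $*$ and leave it in counterclockwise order.

A *coloured graph* $\Gamma$ is a finite graph without loop edges whose edges have colours in $\{1,\dots,N\}$, with distinct colours at each vertex. The edges of colour $i$ define an involution of the vertex set. Taking this involution as the monodromy around $x_i$, read along $\gamma_i$, gives a branched cover
$$p_\Gamma:F_\Gamma\to D$$
with ramification indices at most $2$.

The vertices are the points of $p_\Gamma^{-1}(*)\subset\partial F_\Gamma$. The edges of colour $i$ are the components of $p_\Gamma^{-1}(\gamma_i)$ containing a ramification point. Thus $F_\Gamma$ is the ribbon surface of $\Gamma$, with the cyclic order at each vertex given by the colours. Attaching trees to $\Gamma$ does not change this surface.

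For a set $I$ of colours, let $D_I$ be a thin disc neighbourhood of $\bigcup_{i\in I}\gamma_i$. Over $D_I$, the cover $p_\Gamma$ is the cover associated with the graph obtained by deleting all edges whose colours are not in $I$.

### 2.3 Arc systems

An *arc system* $\mathcal A=(X;a_1,\dots,a_k)$ consists of a finite set $X\subset\operatorname{int}D$ and an ordered list of embedded arcs in $\operatorname{int}D$, each meeting $X$ exactly in its two endpoints. Different arcs may cross. The *incidence graph* of $\mathcal A$ is the abstract graph with vertices $X$ and edges $a_i$. The *braid* of $\mathcal A$ is
$$\beta(\mathcal A)=\sigma_{a_k}\circ\dots\circ\sigma_{a_1},$$
where $\sigma_a$ is the positive half twist along $a$.

Let $p:F\to D$ be a connected cover branched over a subset of $X$. It is *adapted* to $\mathcal A$ if, for each $i$, the monodromies at the two ends of $a_i$, compared along $a_i$, are the same involution. The identity is allowed.

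In that case $p^{-1}(a_i)$ consists of unramified arcs and disjoint circles, one circle for each transposition of the involution. The half twist $\sigma_{a_i}$ lifts to the product of the positive Dehn twists about these circles. Listing the circles in order of $i$ gives the *word of $p$*.

We also use the standard correspondence between braids and open books [Gi], [CE, §2]. The closure of a braid $\beta$ is a transverse link in $(S^3,\xi_{\rm std})$, unchanged up to transverse isotopy by conjugation and positive Markov stabilization. Covers branched along it correspond to covers $p:F\to D$ through which $\beta$ lifts to a homeomorphism $\varphi$ fixing $\partial F$. The open book $(F,\varphi)$ supports the contact structure of the cover.

**Definition.** An arc system $\mathcal A$ is *universal* if:

* **(W)** every positive word is equivalent to the word of a cover adapted to $\mathcal A$;
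* **(C)** every closed contact 3-manifold is a contact branched cover along the closure of $\beta(\mathcal A)$, possibly unramified over some components.

It is *2-universal* if all these covers can be chosen with ramification indices at most $2$.

## 3. Lefschetz fibrations of bounded local complexity

A word is *$K$-bounded* if its surface is the ribbon surface of a graph $\Lambda$ without loop edges and with valences at most $K$, and:

* each of its curves is freely homotopic to a closed edge path of length at most $K$;
* it is a concatenation of at most $K$ *blocks*, each consisting of pairwise disjoint, pairwise non-isotopic curves.

Neither the size of $\Lambda$ nor the number of curves is bounded.

**Proposition 3.1.** *There is an absolute constant $K$ such that every word is equivalent to a $K$-bounded word.*

The tool is a doubling operation of Thom–Sebastiani type. Let $F=F_\Gamma$ for a connected coloured graph $\Gamma$ with vertex set $V$. Suppose $F$ is a subsurface of $G$ and coincides with $G$ near $V$.

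Take an oriented copy $F'$ of $F$. Form the oriented surface $G'$ from $G\sqcup F'$ by joining each $v\in V$ to its copy with a band. Each edge $e$ and its copy $e'$ close up through two bands to a simple closed curve $\tilde e$. Let $E$ be the list of all the curves $\tilde e$, with positive signs, in increasing order of colour. Curves of the same colour are disjoint.

**Lemma 3.2.** *Let $A$ be a list of signed curves in $G$, let $B$ be a list of signed curves in $F$, and let $B'$ be the copy of $B$ in $F'$. Then*
$$(G;A,B)\sim(G';A,E,B').$$

*Proof.* Adding the bands and the vertex discs of $F'$ does not change $G$. The rest of $F'$ consists of one 1-handle for each edge $e'$. The curve $\tilde e$ runs once over this handle and over no other new handle. So stabilizations give $(G;A,B)\sim(G';A,B,E)$.

Hurwitz moves turn the last word into $(G';A,E,T_E(B))$, where $T_E$ is the monodromy of $E$. It remains to show that $T_E$ takes each curve $c\subset F$ to its copy in $F'$, up to isotopy.

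Take $D$ to be the unit disc, with $*=1$. Extend $p_\Gamma$ without further branching to a holomorphic map $p:\widehat F\to\mathbb C$. The surfaces
$$\Sigma_t=\{(y,u)\in\widehat F\times\mathbb C:\ p(y)-u^2=t,\ |p(y)|\le3\},\qquad |t|\le2,$$
are the fibres of a Lefschetz fibration with critical values among the $x_i$.

The part of $\Sigma_2$ with $p(y)\in D$ consists of two copies of $F$. The part with $p(y)\in[1,2]$ consists of arcs joining the two copies of each vertex. Hence $\Sigma_2$ is $F\cup F'\cup(\text{bands})$ with a collar added.

As $t$ moves from $2$ to $1$ and then along $\gamma_i$, the branch points $p^{-1}(t)$ of the double cover $(y,u)\mapsto y$ collide in pairs along the edges of colour $i$. So the vanishing cycles are the list $E$, and the monodromy around $|t|=2$ is $T_E$.

For $t=2e^{i\theta}$, the formula
$$u=i\sqrt2\,e^{i\theta/2}\sqrt{1-p(y)/t},\qquad y\in F,$$
with the principal square root, defines a continuous family of embeddings $F\to\Sigma_t$. The sign of $u$ changes as $\theta$ goes from $0$ to $2\pi$. Thus the monodromy carries each curve in one copy of $F$ to the same curve in the other. ∎

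*Proof of Proposition 3.1.* Start with a word $(F;c_1^{\epsilon_1},\dots,c_m^{\epsilon_m})$. After stabilizing, $F$ has connected boundary and genus $g\ge2$. Every $c_i$ is then nonseparating.

*Step 1: a standard spine.* The surface $F$ is a regular neighbourhood of a chain of curves $b_1,\dots,b_{2g}$. Their union is a 4-valent ribbon graph with vertices $b_i\cap b_{i+1}$. Subdivide each edge once. Colour the four edges at $b_i\cap b_{i+1}$ counterclockwise by $1,2,3,4$ if $i$ is odd, and by $5,6,7,8$ if $i$ is even. We obtain a coloured graph $\Gamma$, with vertex set $V$, and an identification $F=F_\Gamma$.

By Humphries' theorem [FM, §4.4], the mapping class group of $F$ is generated by the twists about $b_1,\dots,b_{2g}$ and one further curve $b_0$, which lies in a regular neighbourhood of $b_1\cup b_2\cup b_3$. Put $\mathcal G=\{1\}\cup\{T_{b_i}^{\pm1}\}$.

There is an absolute constant $L$ such that $\tau(e)$ is homotopic rel endpoints to an edge path of length at most $L$, for every $\tau\in\mathcal G$ and every edge $e$. Indeed, a generator affects only the edges meeting $b_i$, or meeting $b_1\cup b_2\cup b_3$ when $i=0$. Its effect is computed in the subgraph formed by these edges. Only finitely many such coloured configurations occur as $g$ and $i$ vary.

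*Step 2: layers.* The mapping class group acts transitively on nonseparating curves. So we can choose $\tau_1,\dots,\tau_M\in\mathcal G$ and indices $1\le j_1<\dots<j_m\le M$ such that the products $\varphi_j=\tau_j\circ\dots\circ\tau_1$ satisfy
$$\varphi_{j_i}(c_i)=b_1\qquad(1\le i\le m).$$

Take copies $F_0,\dots,F_M$ of $F$. For each $v\in V$ and $1\le j\le M$, join $F_{j-1}$ to $F_j$ by a band. Attach it just to one side of $v$ in $\partial F_{j-1}$ and just to the other side of $v$ in $\partial F_j$. The resulting surface $G$ is the ribbon surface of the graph
$$\Lambda=(\Gamma\times\{0,\dots,M\})\cup(V\times[0,M]),$$
whose valences are at most $6$. Let $s_{e,j}$ be the curve formed by $e\subset F_{j-1}$, the arc $\tau_j(e)\subset F_j$ and two bands. Let $E_j$ list these curves in order of colour.

Place the original word in $F_0$ and apply Lemma 3.2 successively for $j=1,\dots,M$. At stage $j$ we double $F_{j-1}$ and identify its copy with $F_j$ by $\tau_j$, followed by a small slide along the boundary. The list $B$ consists of the letters $\varphi_{j-1}(c_i)\subset F_{j-1}$ with $j_i\ge j$. They become the letters $\varphi_j(c_i)\subset F_j$. If $j=j_i$, the first of them is $b_1\subset F_j$, and it stays there at all later stages.

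The outcome is an equivalent word $(G;P_1,\dots,P_M)$. Here $P_j$ is $E_j$, followed by $b_1^{\epsilon_i}\subset F_j$ if $j=j_i$. Every curve is homotopic to a closed edge path of length at most $L+3$.

*Step 3: reordering.* The curves of $P_i$ are disjoint from those of $P_j$ when $|i-j|\ge2$, so these subwords commute.

Consequently all cyclic arrangements of $P_1,\dots,P_M$ are equivalent. To see this, move $P_M$ around the circle, without passing $P_{M-1}$, until it immediately follows $P_{M-1}$. Then regard $P_{M-1}P_M$ as one letter and use induction. This is the usual proof that Coxeter elements are conjugate.

Use the arrangement $P_1P_3P_5\cdots P_2P_4P_6\cdots$. The odd subwords are mutually disjoint, so we can interleave them into nine blocks: one for each of the eight colours, and one for the copies of $b_1$. Do the same with the even subwords. This gives 18 blocks of disjoint curves.

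Each curve runs exactly once over some edge of $\Lambda$ that no other curve of its block uses. So the curves in a block are pairwise non-isotopic. Take $K=\max(18,L+3)$. ∎

## 4. A universal arc system

### 4.1 Local models

A branched cover of $D$ is *simple* if each local monodromy is a transposition. *Adding a trivial sheet* means adding one branch point near $\partial D$ whose monodromy transposes an old sheet with a new one. For a coloured graph, this attaches a leaf edge with a new largest colour. We use the following theorem.

**Theorem (Zuddas [Z, Representation Theorem]).** *Let $p:F\to D$ be a connected simple branched cover, and let $c\subset F$ be a homologically nontrivial simple closed curve. After adding trivial sheets, $T_c$ is the lift of a half twist. Equivalently, there is an arc joining two branch points whose preimage contains a circle isotopic to $c$.*

The boundary of $F$ may be disconnected. We need to control the endpoints of the arc. For property (C) we also need to produce negative twists from positive half twists.

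**Lemma 4.1.** *Let $\Delta$ be a connected coloured graph without multiple edges in which all edges have different colours. Let $c\subset F_\Delta$ be a homologically nontrivial simple closed curve. One can attach trees to $\Delta$, with distinct new colours larger than the old ones, so that the resulting cover $p=p_{\Delta^+}$ has the following properties.*

*(a) There is an arc joining two new branch points whose preimage contains a circle isotopic to $c$.*

*(b) There are arcs $a_1,\dots,a_8$, whose endpoints are sixteen distinct new branch points, such that $\sigma_{a_8}\circ\dots\circ\sigma_{a_1}$ lifts to $T_c^{-1}$.*

*Proof.* Consider covers with a fixed source and branch set, up to precomposition with homeomorphisms isotopic to the identity rel boundary. Braids act on these classes by $\beta[p]=[\beta\circ p]$. A braid $\beta$ lifts to the mapping class of $\varphi$ exactly when $\beta[p]=[p\circ\varphi]$. We use the Montesinos move:

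$(*)$ If the monodromies at the ends of an arc $b$, compared along $b$, are transpositions with exactly one sheet in common, then $\sigma_b^3[p]=[p]$.

Indeed, $\sigma_b^3$ preserves the monodromy. Its lift is supported in the preimage of a disc neighbourhood of $b$, and this preimage is a union of discs.

(a) Apply Zuddas's theorem to get an arc $a$, and add leaves so that there are at least two new edges. If the edges of colours $i$ and $j$ are adjacent, $(*)$ applies to $\gamma_i\cup\gamma_j$, pushed into the interior of $D$. It gives a braid that fixes $[p]$ and transposes $x_i$ and $x_j$.

Since the graph is connected, these transpositions generate all permutations of the branch points. So some braid $h$ fixing $[p]$ takes the ends of $a$ to two new branch points. The arc $h(a)$ satisfies (a).

(b) Choose a system of paths from $*$ to the branch points whose last two paths have union isotopic to $a$. Number the sheets so that both of these paths carry the monodromy $(12)$. The cover is connected and has degree at least three, so we may assume that some earlier path carries $(23)$.

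Work in a neighbourhood of these three paths, with standard generators $\sigma_1$ and $\sigma_2=\sigma_a$. A generator acts on the corresponding pair of monodromies by $(u,v)\mapsto(uvu,u)$. The braid relation gives
$$\sigma_2^{-1}=\sigma_1\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-1}\sigma_1 .$$
The five factors change the triple of monodromies as follows:
$$(23,12,12)\to(13,23,12)\to(13,12,13)\to(12,23,13)\to(12,13,12)\to(23,12,12).$$
The opposite convention for the action gives the same sequence reversed. Each factor acts on two distinct transpositions, so by $(*)$ each inverse can be replaced by a square. (A similar device appears in the proof of [CE, Lemma 3.2].) Therefore
$$\sigma_1\sigma_2^2\sigma_1^2\sigma_2^2\sigma_1[p]=\sigma_a^{-1}[p]=[p\circ T_c^{-1}].$$

It remains to move the endpoints of these eight positive half twists. Let $\sigma_b$ be one of them, taking $[q]$ to $[q']$, and let $x,x'$ be the ends of $b$. The monodromies of $q$ and $q'$ at $x$ are transpositions of $\{1,2,3\}$, so they have a sheet in common. Attach a new leaf to that sheet, with branch point $y$. Do the same for $x'$, obtaining $y'$. Make these additions for all eight factors; the displayed identity persists.

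By $(*)$, the cube of the half twist along the union of the paths to $x$ and $y$ fixes both $[q]$ and $[q']$. The same holds for $x'$ and $y'$. Let $h$ be the product of these two cubes. Then
$$\sigma_{h(b)}[q]=h\sigma_bh^{-1}[q]=[q'],$$
and $h(b)$ has endpoints $y,y'$. Replacing each factor in this way proves (b). ∎

### 4.2 Superposing the local models

**Proposition 4.2.** *There is a 2-universal arc system $\mathcal A_0$ in which no two arcs share an endpoint.*

*Proof.* Fix $K$ as in Proposition 3.1.

*Step 1: finitely many types.* Consider a $K$-bounded word $(G;c_1^{\epsilon_1},\dots,c_m^{\epsilon_m})$, with graph $\Lambda$ and closed edge paths $\lambda_i$ representing the $c_i$.

Label the vertices of $\Lambda$ so that distinct vertices at distance at most $K$ have different labels. The greedy algorithm does this with labels in a set whose size depends only on $K$. At each vertex, number the half-edges in counterclockwise order.

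Subdivide every edge once, obtaining a graph $\Lambda'$ without multiple edges. Each edge of $\Lambda'$ is a half-edge at a vertex of $\Lambda$. Colour it by the pair (label of the vertex, number of the half-edge), and order these pairs lexicographically. Then $F_{\Lambda'}=G$. We call these colours *primary*. They lie in a finite set independent of the word.

Let $\Delta_i\subset\Lambda'$ be the image of $\lambda_i$. The curve $c_i$ can be isotoped off the cocores of the edges outside $\Delta_i$. So $\lambda_i$ is represented by a homologically nontrivial simple closed curve in $F_{\Delta_i}$.

Define the *type* of the $i$-th letter to consist of its block number, its sign, and the isomorphism class of the coloured graph $\Delta_i$ with the closed path $\lambda_i$. The set $\mathcal T$ of types that occur, over all $K$-bounded words and all the choices above, is finite. The labelling has two consequences.

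1. All edges of $\Lambda'$ that meet $\Delta_i$ have different colours. Indeed, they are half-edges at vertices of $\lambda_i$, and these vertices have different labels.
2. If $i\ne j$ have the same type, then $\Delta_i\cap\Delta_j=\emptyset$. Otherwise all vertices of $\lambda_i$ and $\lambda_j$ lie within distance $K$ of one another, so all edges of $\Delta_i\cup\Delta_j$ have different colours. The colour-preserving isomorphism is then the identity, and $\lambda_i=\lambda_j$. But curves in one block are not isotopic.

*Step 2: the arc system.* For each $t\in\mathcal T$, apply Lemma 4.1 once to its graph $\Delta_t$ and curve, obtaining $\Delta_t^+$. Call the new colours *private to $t$*. Choose them larger than all primary colours, with disjoint sets for different types.

Let $X$ contain one point for each primary or private colour. Let $I_t$ be the set of colours of $\Delta_t^+$. In the subdisc $D_{I_t}$, draw the arc of Lemma 4.1(a) if $t$ has positive sign, and the eight arcs of Lemma 4.1(b) if $t$ has negative sign.

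Order the types by nondecreasing block number and list their arcs accordingly. This defines $\mathcal A_0$, independently of any word. No two of its arcs share an endpoint.

*Step 3: the covers.* Given a word, replace it by an equivalent $K$-bounded one and colour its graph as in Step 1. For each letter $i$, of type $t$, attach trees to $\Delta_i$ to form a copy $\Delta_i^+$ of $\Delta_t^+$. By (2), the resulting graph $\Lambda^+$ is a coloured graph. Its surface is still $G$. Let $p=p_{\Lambda^+}$.

Fix $t$ and delete from $\Lambda^+$ the edges with colours outside $I_t$. By (1) and (2), each $\Delta_i^+$ of type $t$ is a connected component of what remains. The other components contain no edge with a colour private to $t$. Hence over $D_{I_t}$ the cover $p$ is a disjoint union of

* one copy of the local model $p_{\Delta_t^+}$ for each letter of type $t$, and
* covers that are unramified over all the arcs of type $t$.

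On components of the second kind, the half twists of type $t$ lift to maps supported in discs. So the product of the half twists of type $t$ lifts to the product of the twists $T_{c_i}^{\epsilon_i}$ of type $t$. Curves in one block are disjoint, so $\beta(\mathcal A_0)$ lifts to the monodromy of the word. With (F3), this proves (C).

If the word is positive, $p$ is unramified over all arcs of negative type. Over the arc of a positive type $t$, it has exactly one circle for each letter of type $t$, isotopic to that letter, and no other ramification. Thus $p$ is adapted to $\mathcal A_0$. Its word is the given bounded word, reordered within blocks. This proves (W). All ramification indices of $p$ are at most $2$. ∎

## 5. Reduction to two components

We now place $\mathcal A_0$ inside a periodic system and pass to the quotient. Symmetrizing a branch set is the classical device of [HLM], also used in [PZ] and [CE]. Here it must be done using only positive half twists.

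**Lemma 5.1.** *The following enlargements of an arc system preserve 2-universality. The new arcs may be inserted anywhere in the list.*

*(i) Enlarge the disc, add new marked points, and add arcs with both endpoints new.*

*(ii) Add one new point $x$ and one arc $a$ from an old point to $x$. Here $x$ must be joined to $\partial D$ by a path that meets no old point or old arc, and meets $a$ only at $x$.*

*Proof.* For (i), give the new points trivial monodromy. The word of an adapted cover is unchanged, and the closed braid only gains components.

For (ii), remove a thin neighbourhood of the path. This leaves a disc $D'$ containing the old system, and $a$ crosses the boundary of $D'$ once. After a cyclic permutation, $a$ is last in the list. So up to conjugation the braid changes by a positive Markov stabilization, which preserves (C).

Now take an adapted cover of $D'$ with indices at most $2$. Its monodromy at the old end of $a$ is an involution. Extend the cover to $D$ by giving $x$ the same monodromy, compared along $a$. The extension is adapted.

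The preimage of the removed neighbourhood is a union of discs. Those of degree one do not change the surface, and those of degree two are 1-handles. Each circle over $a$ runs once over its own 1-handle and misses the others. So the word changes by cyclic permutations and stabilizations, and (W) is preserved. ∎

**Proposition 5.2.** *There is a universal arc system whose incidence graph is a tree together with one isolated vertex. Its covers can be chosen with a fixed index $d$ over the isolated vertex and indices at most $2$ elsewhere. There is also a 2-universal system whose incidence graph is a tree together with two isolated vertices.*

*Proof.* Let $U_1,\dots,U_n$ be the components of the incidence graph of $\mathcal A_0$. Each is a single point or a single arc.

*Step 1: a periodic system.* Work in the strip $\mathbb R\times[0,4]$, and write $U+j$ for the translate of a set $U$ by $(j,0)$. Place $\mathcal A_0$ in the round disc $D_0$ of radius $1/4$ centred at $(0,3)$. Put $o=(0,1)$ and $s_i=2^i$. The differences $s_i-s_l$ with $i\ne l$ are nonzero and pairwise distinct.

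For each $i$ choose an embedded arc $\ell_i$ as follows. It runs straight from $o-s_i$ to the lowest point of $D_0$. It then continues in the interior of $D_0$ to a marked point of $U_i$, otherwise avoiding $U_i$ and all marked points. This is possible because an embedded arc in the interior of a disc does not separate it. For fixed $i$, the integer translates of $\ell_i$ are pairwise disjoint.

Take all integer translates of $\mathcal A_0$, of $o$ and of the $\ell_i$. Order the arcs by their translation classes, keeping the order of $\mathcal A_0$ and putting the $\ell_i$ last. The components of the incidence graph are the trees
$$H_j=\{o+j\}\cup\bigcup_i\big((\ell_i\cup U_i)+j+s_i\big),\qquad j\in\mathbb Z.$$

*Step 2: a universal subsystem.* Let $\mathcal A_1=H_{-s_1}\cup\dots\cup H_{-s_n}$, regarded as an arc system in a large rectangle $[-R,R]\times[0,4]$. It contains all of $\mathcal A_0$ in $D_0$. By the choice of the $s_i$, each other disc $D_0+j$ meets at most one of the paths $(\ell_i\cup U_i)+j$ belonging to $\mathcal A_1$.

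We build $\mathcal A_1$ from $\mathcal A_0$ by moves (ii). First add each point $o-s_l$ with the arc $\ell_l$. This point is joined to the boundary by a vertical segment going down.

Next, for each $i\ne l$, put $j=s_i-s_l$. Add the arc $\ell_i+j$, which starts at $o-s_l$, together with its endpoint in $D_0+j$. If $U_i$ is an arc, then also add $U_i+j$ with its other endpoint. At each of these steps, the arcs present in $D_0+j$ form a single embedded path from the lowest point of that disc to the new marked point. So the new point can be joined to the top of the disc, and then vertically to the boundary, without meeting any arc.

By Lemma 5.1, $\mathcal A_1$ is 2-universal.

*Step 3: the quotient.* Fix an integer $d>\max(2R,2)$. Divide the strip by translation by $d$, and cap off the bottom circle to obtain a disc $\widetilde D$. The rectangle embeds in $\widetilde D$. The periodic system descends to a finite system $\widetilde{\mathcal A}$, whose incidence graph contains that of $\mathcal A_1$ as a union of components. By Lemma 5.1(i), $\widetilde{\mathcal A}$ is 2-universal.

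Likewise divide the strip by translation by $1$, and cap off the bottom to obtain a disc $D$. The $d$-fold covering of annuli extends over the caps to a branched cover $q:\widetilde D\to D$. We use one of two extensions:

* the map $w\mapsto w^d$, which has one critical value;
* the Chebyshev polynomial of degree $d$, which has two critical values and all indices at most $2$.

Let $\mathcal A$ be the image of the periodic system in $D$, with the critical values of $q$ added as isolated marked points. Each image arc is embedded, since its translates in the strip are disjoint. Apart from the critical values, the incidence graph consists of the $U_i$, each joined to $o$ by one edge. This is a tree.

Each arc of $\mathcal A$ lifts to $d$ disjoint arcs, consecutive in the list of $\widetilde{\mathcal A}$. So if $p$ is adapted to $\widetilde{\mathcal A}$, then $q\circ p$ is adapted to $\mathcal A$ and has the same word. If $\beta(\widetilde{\mathcal A})$ lifts through $p$ to $\varphi$, then $\beta(\mathcal A)$ lifts through $q\circ p$ to $\varphi$. Thus $\mathcal A$ is universal. Since $p$ is unbranched over the cap, the indices are as stated. ∎

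## 6. Holomorphic realization

Let $\mathcal A=(X;a_1,\dots,a_k)$ be either system of Proposition 5.2. Regard its disc as a subset of $\mathbb C$. Let $X_0\subset X$ be the set of isolated vertices, and arrange that $0\in X_0$.

### 6.1 The curve

The next lemma is Rudolph's realization of quasipositive braids [R1]. We include a proof because we want the isolated vertices to give straight lines.

**Lemma 6.1.** *There is a polynomial $Q(z,w)$, monic in $w$, such that the curve*
$$C=\Big\{Q(z,w)\prod_{x\in X_0}(w-x)=0\Big\}$$
*is nonsingular over a neighbourhood of $\{|z|\le1\}$. There its projection to $z$ has exactly $k$ critical points. They are simple, and their critical values are distinct and lie in $\{|z|<1\}$. Along a distinguished system of paths, the colliding roots trace out the arcs $a_1,\dots,a_k$, up to an isotopy of the marked plane.*

*Proof.* Let $\Theta\subset\mathbb C$ consist of $k$ disjoint closed round discs, joined to a base point by otherwise disjoint paths in counterclockwise order. We define a configuration of points over each point of $\Theta$, equal to $X$ at the base point.

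Along the $i$-th path, move $X$ by an isotopy supported near $a_i$ that shrinks $a_i$ to a very short segment $[u_i-\delta,u_i+\delta]$. On the $i$-th disc, use a coordinate $|\zeta|\le1$ with the path attached at $\zeta=1$. Replace the two ends of the segment by the roots of $(w-u_i)^2-\delta^2\zeta$.

The points of $X_0$ never move. The monic polynomial whose roots are the other points has coefficients continuous on $\Theta$ and holomorphic in its interior. By Mergelyan's theorem, approximate these coefficients uniformly by polynomials in $z$.

For a close approximation, the discriminant of the full configuration has one simple zero in each disc and no other zero on $\Theta$, and the braid monodromy is unchanged. A simple zero of the discriminant corresponds to a nonsingular point of the curve with a simple vertical tangency.

Choose a disc neighbourhood of $\Theta$ with analytic boundary whose closure contains no further zeros. Finally, substitute for $z$ a close polynomial approximation of the Riemann map from the unit disc to this neighbourhood. ∎

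Over $\{|z|\le1\}$, the curve consists of one disc for each point of $X$ and one band for each arc. It is homotopy equivalent to the incidence graph. So it is a union of two or three disjoint discs.

Choose $3/4<r_0<r_1<1$ with all critical values in $\{|z|<r_0\}$. Choose $0<\eta<1/4$ with $r_0^2+\eta^2<r_1^2$. After rescaling $w$, we may assume that on $C$
$$|w|\le\eta\ \text{ for }|z|\le1,\qquad |dw/dz|\le\eta\ \text{ for }r_0\le|z|\le1 .$$

**Lemma 6.2.** *The curve $C$ is transverse to $\partial\Omega$ for every smooth convex domain $\Omega$ with $r_1\mathbb B\subset\Omega\subset\{|z|\le1,\ |w|\le1\}$.*

*Proof.* At a point $x=(z,w)\in C\cap\partial\Omega$ we have $|z|>r_0$. Let $\nu=(\nu_1,\nu_2)$ be the outward unit normal. By convexity,
$$r_1\le\operatorname{Re}\langle x,\nu\rangle\le|\nu_1|+\eta,$$
so $|\nu_1|>1/2$. The tangent vector $(1,dw/dz)$ therefore has nonzero Hermitian product with $\nu$. ∎

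Put $S=C\cap\mathbb B$. On each branch of $C$ over a radial segment of $\{r_0\le|z|\le1\}$, the function $|z|^2+|w|^2$ is strictly increasing. Hence $S$ is still a union of two or three discs, and $\partial S$ is the transverse closure of $\beta(\mathcal A)$.

### 6.2 Proof of Theorems A and B(1)

The assertions about contact manifolds follow from property (C).

Let $W$ be a four-dimensional Weinstein domain. By (F1) and (W), there is a cover $p:F\to D$ adapted to $\mathcal A$ whose word represents $W$, with indices as in Proposition 5.2.

*Step 1: extending the cover.* Let $U$ be an open disc slightly larger than the closed unit disc. By the Zariski–van Kampen theorem, $\pi_1((U\times\mathbb C)\setminus C)$ is generated by the meridians of $X$ in a fibre. There is one relation for each $a_i$, equating the meridians at its ends compared along it.

Since $p$ is adapted, its monodromy satisfies these relations. Since $C$ is nonsingular, the resulting covering completes to a finite holomorphic map
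$$f:\widehat W\to U\times\mathbb C$$
from a complex manifold, with local models $(u,v)\mapsto(u,v^r)$. The manifold $\widehat W$ is Stein because $f$ is finite. Write $z,w$ also for the components of $f$, and fix a strictly plurisubharmonic function $\psi$ on $\widehat W$.

The function $z$ is a submersion on $\widehat W$ except at ramification points over the vertical tangencies of $C$. Near such a tangency, choose fibre-preserving local coordinates with $C=\{z=w^2\}$. A ramified component of the cover is then $v^2=z-w^2$, on which
$$z=v^2+w^2 .$$
This is a Lefschetz critical point, and its vanishing cycle is the corresponding circle over $a_i$. So $z$ defines a Lefschetz fibration on $\{|z|\le1,\ |w|\le1\}\subset\widehat W$ whose word is the word of $p$.

*Step 2: applying (F2).* Choose a holomorphic function $h$ on $\widehat W$ that takes distinct values at the finitely many critical points of $z$ and has $dh=0$ there. Work in a fixed compact neighbourhood of the preimage of the unit bidisc, and put
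$$\pi_\varepsilon=z+\varepsilon h,\qquad \phi_\varepsilon=|w|^2-1+\varepsilon\psi,\qquad \Phi_\varepsilon=-\log(1-|\pi_\varepsilon|^2)-\log(-\phi_\varepsilon).$$
For small $\varepsilon>0$, the pair $(\pi_\varepsilon,\phi_\varepsilon)$ satisfies the hypotheses of (F2). Its word is still that of $p$, because the circles over any one arc are disjoint.

The critical values of $\Phi_\varepsilon$ are bounded uniformly for small $\varepsilon$. Where $|w|\ge1/2$, the function $\phi_\varepsilon$ has no critical points on the fibres of $\pi_\varepsilon$, so $\Phi_\varepsilon$ has none. Where $|w|\le1/2$, the differential of $\log(-\phi_\varepsilon)$ is uniformly bounded, while that of $\log(1-|\pi_\varepsilon|^2)$ tends uniformly to infinity as $|\pi_\varepsilon|\to1$.

Fix $M$ above this bound, and so large that the convex domain
$$\Omega=\{-\log(1-|z|^2)-\log(1-|w|^2)\le M\}\subset\mathbb C^2$$
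contains $r_1\mathbb B$. By (F2), $\{\Phi_\varepsilon\le M\}$ is deformation equivalent to $W$ for all small $\varepsilon>0$.

*Step 3: passing to the round ball.* By Lemma 6.2, $M$ is a regular value of $\Phi_0$. Near $f^{-1}(\Omega)$, both $\Phi_\varepsilon$ and $\Phi_0+\varepsilon\psi$ are strictly plurisubharmonic and $C^1$-close to $\Phi_0$. Linear interpolation therefore deforms $\{\Phi_\varepsilon\le M\}$ to $\{\Phi_0+\varepsilon\psi\le M\}$ through Stein domains.

Now deform $\Omega$ to $r_1\mathbb B$ by interpolating linearly between their convex defining functions, and then expand $r_1\mathbb B$ to $\mathbb B$. This gives a compact family of convex domains $\{\rho_s\le0\}$, all covered by Lemma 6.2. Hence $0$ is a regular value of every $\rho_s\circ f$.

For small $\varepsilon$, the sets $\{\rho_s\circ f+\varepsilon\psi\le0\}$ thus form a family of Stein domains. It ends at the domain (1) of the cover $f^{-1}(\mathbb B)\to\mathbb B$. This cover is branched along $S$, has the required indices, and is deformation equivalent to $W$. ∎

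### 6.3 Proof of Theorem B(2)

Allow the arcs of a system to carry signs, which the circles above them inherit. In Proposition 4.2, use for each negative type the single arc of Lemma 4.1(a), with negative sign. The proof of (W) then applies to all words. The arguments for (W) in Section 5 are unchanged, with the arcs $\ell_i$ positive, except for one point that we now address.

In Step 2 of Proposition 5.2, adding a copy $U_i+j$ of a negative arc would be a *negative* stabilization. For smooth manifolds this is harmless, since a stabilization of either sign adds a cancelling pair of 1- and 2-handles. So we allow both signs of stabilization in the equivalence of words, and (F4) remains true.

We obtain a signed system whose incidence graph is a tree and a point, and whose adapted covers represent every oriented 2-handlebody. It defines a braided surface in $D^2\times D^2$ with one signed band for each arc. After rounding corners this is a ribbon surface [R2], and it consists of two discs.

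Adapted covers extend as in Step 1 of §6.2, with the local model $z=\bar w^2$ at negative bands. The total space is the achiral Lefschetz fibration of the word of the cover, so (F4) completes the proof. ∎

### 6.4 Proof of Corollary C

In the monodromy of each cover constructed for Theorem A(1), the meridians of the two discs have orders exactly $d$ and $2$. Fix one such cover. Let $N_0\subset\pi_1(\mathbb B\setminus S)$ be the kernel of its monodromy, and let $Z\to\mathbb B$ be the Galois branched cover corresponding to $N_0$.

Let $W\to\mathbb B$ be any of the covers, with monodromy kernel $N$. Let $Z'$ be the Galois branched cover corresponding to $N\cap N_0$. The meridians have the same orders modulo $N_0$ as modulo $N\cap N_0$, so $Z'\to Z$ is unbranched. The cover $Z'\to W$ is Galois, so $W$ is the quotient of $Z'$ by a finite group of biholomorphisms. ∎
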